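\documentclass[12pt,a4paper,oneside]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dist}{dist}
\newcommand{\id}{\mathrm{id}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Hopf type theorems for maps of arbitrary degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Suppose that a map from a closed Riemannian manifold to a manifold of the same dimension never glues two points at distance exactly $\delta$. We prove that if $\delta$ is at most the convexity radius, then the map is a homotopy equivalence followed by a finite covering. As a dimension-free statement this is optimal, both in the range of $\delta$ and in the conclusion.
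\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to find out which maps between manifolds of equal dimension can avoid gluing two points at a prescribed distance. Our manifolds are smooth, connected, of positive dimension, and without boundary. Maps are only assumed to be continuous.

The starting point is Hopf's extension~\cite{hopf} of the Borsuk--Ulam theorem:

\begin{theorem}[H.~Hopf, 1944]
For each $\delta>0$, every map from a closed Riemannian $n$-manifold to $\mathbb R^n$ takes equal values at the ends of some geodesic of length $\delta$.
\end{theorem}

Tom Dieck and Smith~\cite{tds} reached the same conclusion for maps $S^n\to S^n$ of even degree, $n\neq1,3,7$. General targets were treated in~\cite{akv} (short path maps are recalled in Definition~\ref{def:short}):

\begin{theorem}[A.~Akopyan, R.~Karasev, A.~Volovikov, 2012]
\label{thm:akv}
Let $f:X\to Y$ be a map of $n$-manifolds, with $X$ closed.

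(a) If $f$ has even degree, then it glues a pair of points outside the domain of any given short path map.

(b) If $Y$ is open and $X$ is Riemannian, then $f$ glues a pair of points at any given positive distance not exceeding the injectivity radius.
\end{theorem}

The later papers~\cite{ms,smv} keep a Euclidean target and study the set of glued pairs. In particular, \cite{smv} finds a connected family of glued pairs that joins a distant pair to the diagonal.

All these theorems concern maps of even degree. We remove the assumptions on the degree and on the target: below the convexity radius, the only maps that can avoid a distance are homotopy equivalences followed by coverings (Theorem~\ref{thm:main}). Theorem~\ref{thm:sharp} shows that this is optimal, Theorem~\ref{thm:paths} is a version for short path maps, and Theorem~\ref{thm:spheres} finds the threshold for self-maps of high-dimensional round spheres in every degree.

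If \emph{all} fibers are small, conclusions of this type are classical. One fills the fibers with geodesic simplices, as in Gromov's estimates of the filling radius~\cite{gromov}; see also Ferry's theorem on $\epsilon$-maps~\cite{ferry}. But a missing distance does not make the fibers small. For an integer $k\ge2$, the self-map $x\mapsto x+\sin 2\pi kx$ of $\mathbb R/\mathbb Z$ glues no points at distance $1/k$, while each fiber meets each arc of length $1/k$. Our main tool, Theorem~\ref{thm:diag}, says that it suffices to fill those tuples in a fiber that can be brought together through fibers. Its closest predecessor known to us is due to Melikhov~\cite[Theorem~3]{mel}: for a generic map between closed oriented $n$-manifolds with simply connected target, every closed component of the double point manifold has degree zero over the source.

\section{A Hopf type theorem for maps of arbitrary degree}

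For a closed Riemannian manifold $X$, let $\rho(X)$ be the injectivity radius. Let $\kappa(X)$ be the convexity radius: the largest number such that, in every open ball of smaller radius, any two points are joined by a unique shortest path of $X$, and this path stays in the ball. One has $0<2\kappa(X)\le\rho(X)$, and $\kappa(S^n)=\pi/2$ for the unit sphere.

\begin{definition}
A map $f:X\to Y$ \emph{omits} $\delta$ if $f(x)\ne f(x')$ whenever $\dist(x,x')=\delta$.
\end{definition}

The main result is as follows.

\begin{theorem}
\label{thm:main}
Let $X$ be a closed Riemannian $n$-manifold, $Y$ any $n$-manifold, and
\[
0<\delta\le\max\left\{\kappa(X),\ \frac{2\rho(X)}{n+1}\right\}.
\]
If $f:X\to Y$ omits $\delta$, then $f$ is a homotopy equivalence followed by a finite covering.
\end{theorem}

One would like to increase the constant in front of $\kappa(X)$, or to conclude that $f$ is homotopic to a covering. Both are impossible, even for maps that omit all distances from $\delta$ on.

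\begin{theorem}
\label{thm:sharp}
Let $\epsilon>0$.

(a) Some round sphere $X$ of dimension at least $2$ has a self-map of degree greater than $1$ whose fibers have diameter less than $(1+\epsilon)\kappa(X)$.

(b) There are a closed Riemannian manifold $X$, a closed manifold $Y$ not homeomorphic to $X$, and a homotopy equivalence $X\to Y$ whose fibers have diameter less than $\epsilon\kappa(X)$.
\end{theorem}

\begin{remark}
The map $(z,t)\mapsto(z^3/|z|^2,t)$ of $S^2\subset\mathbb C\times\mathbb R$ has degree $3$ and omits every $\delta>2\pi/3$. So for $n=2$ the second bound in Theorem~\ref{thm:main} is optimal as well.
\end{remark}

Much of the conclusion survives up to the injectivity radius. We state this in the language of~\cite{akv}.

\begin{definition}
\label{def:short}
A \emph{short path map} $s$ consists of a symmetric open neighborhood $\mathcal D(s)$ of the diagonal in $X\times X$ and a continuous family of paths $s(x,x'):[0,1]\to X$ from $x$ to $x'$, for $(x,x')\in\mathcal D(s)$. It is required that $s(x,x)$ is constant and that $s(x',x)$ is the reverse of $s(x,x')$.
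\end{definition}

We call $f:X\to Y$ \emph{oriented} if the orientation system of $X$ has been identified with the pullback of that of $Y$. Such a map has an integer degree.

\begin{theorem}
\label{thm:paths}
Let $f:X\to Y$ be a map of $n$-manifolds, with $X$ closed, and let $s$ be a short path map. Suppose that $f(x)\ne f(x')$ for all $(x,x')$ in the boundary of $\mathcal D(s)$. Then $f$ is the composition of a map $h:X\to Y'$ and a finite covering $Y'\to Y$, where

(i) $h$ can be oriented, and its degree $m$ is odd;

(ii) $h$ is an isomorphism on $\pi_1$ and on $\pi_k\otimes\mathbb Z[1/m]$ for all $k\ge2$.

In particular, $h$ is a homotopy equivalence if $m=\pm1$.
\end{theorem}

With shortest paths on $\mathcal D(s)=\{\dist<\delta\}$, this applies to every map that omits some $\delta\le\rho(X)$, and so contains Theorem~\ref{thm:akv}(b). It also decides exactly when the conclusion of Theorem~\ref{thm:akv}(a) holds in degree one.

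\begin{corollary}
A map $f:X\to Y$ of degree $\pm1$ between closed oriented manifolds glues a pair outside $\mathcal D(s)$ for every short path map $s$ if and only if it is not a homotopy equivalence.
\end{corollary}

\begin{proof}
Such a map is onto on $\pi_1$, so one direction follows from Theorem~\ref{thm:paths}. Conversely, let $H_\lambda$ be a homotopy from $\id_X$ to $g\circ f$, where $g$ is a homotopy inverse. Fix a Riemannian metric and $\eta>0$ such that $\dist(x,x')<\eta$ implies $\dist(H_\lambda x,H_\lambda x')<\rho(X)$ for all $\lambda$. For a pair $(x,x')$ put $\lambda=\min\{1,\dist(x,x')/\eta\}$, and include the pair in $\mathcal D(s)$ if $\dist(H_\lambda x,H_\lambda x')<\rho(X)$. All glued pairs are included. Let $s(x,x')$ follow the homotopy from $x$ to $H_\lambda x$, then the shortest path to $H_\lambda x'$, and then the homotopy back to $x'$.
\end{proof}

\section{Twins and diagonal components}

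Let $X$ and $Y$ be $n$-manifolds, with $X$ closed. Call $f:X\to Y$ \emph{tame} if, for suitable triangulations, it is simplicial and injective on every simplex. By general position, every map is a uniform limit of tame maps. For tame $f$ the space
\[
M_k=\{(x_0,\dots,x_k)\in X^{k+1}: f(x_0)=\dots=f(x_k)\}
\]
is a finite simplicial complex, whose simplices are the tuples of simplices of $X$ with a common image.

\begin{definition}
The \emph{diagonal component} $R_k$ is the connected component of $M_k$ that contains the tuples $(x,\dots,x)$. For $y\in Y$, let $K_y$ be the simplicial complex of all sets $\{x_0,\dots,x_k\}\subset f^{-1}(y)$ with $(x_0,\dots,x_k)\in R_k$.
\end{definition}

This is indeed a complex, since permuting, deleting, or repeating entries takes diagonal components to diagonal components. If $f$ is oriented, every $x\in X$ has a local degree $w(x)\in\mathbb Z$. It is constant on each open simplex $\sigma$, so we also write $w(\sigma)$, and it equals $\pm1$ on open $n$-simplices.

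\begin{theorem}
\label{thm:diag}
Let $f$ be tame, oriented, of degree $m$, and surjective on $\pi_1$. Suppose that
\[
d(x)=\sum_{x':\,(x,x')\in R_1}w(x')
\]
is nonzero for all $x\in X$. Then for all $y\in Y$ and $x\in X$:

(i) $K_y$ is contractible; in particular, $f$ is onto;

(ii) the sum of $w(x_1)\cdots w(x_k)$ over all $(x,x_1,\dots,x_k)\in R_k$ equals $m^k$;

(iii) the operator $Zx=\sum_{x':(x,x')\in R_1}w(x')\,x'$ is nilpotent on the integer combinations of points of $f^{-1}(y)$ with zero sum of coefficients.
\end{theorem}

The proof simplifies a fiber by merging twins, an operation familiar from the theory of weighted graph homomorphisms~\cite{lovasz,cg}.

A \emph{structure} is a finite set $G$ with an integer weight on each element and a color on each nonempty finite tuple of elements. Two elements $u,v$ are \emph{twins} if replacing an entry $u$ of a tuple by $v$ never changes the color. This is an equivalence relation. We allow two moves, which retain the colors of the remaining tuples:

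1) \emph{merging}: remove one of two distinct twins and add its weight to the other;

2) \emph{deletion}: remove an element of weight zero.

We also consider structures with a marked tuple. In a merging the marks pass to the surviving twin, and marked elements may not be deleted.

Performing moves for as long as possible gives the \emph{reduced form} of a marked or unmarked structure. It is unique up to isomorphism. Indeed, the two ways of merging a given pair have isomorphic results, and deleting $u$ has the same result as merging it into a twin. Any other two moves give isomorphic structures after one further move each, because twins remain twins. Uniqueness follows by induction on $|G|$.

Call a nonempty tuple \emph{central} if, after marking it and reducing, all marks lie on one element and this element has nonzero weight. Centrality is unchanged by moves and depends only on the set of entries. It passes to nonempty subsets, since the same sequence of moves reduces them. So the central sets form a simplicial complex $K(G)$.

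\begin{lemma}
\label{lem:moves}
If $G'$ is obtained from $G$ by a merging, the projection $K(G)\to K(G')$ is a homotopy equivalence. If it is obtained by a deletion, so is the inclusion $K(G')\subset K(G)$. Consequently, $K(G)$ is homotopy equivalent to the discrete set underlying the reduced form of $G$.
\end{lemma}

\begin{proof}
In a merging, a set is central if and only if its image is. So $K(G)$ is $K(G')$ with at most one vertex doubled, and the projection is a deformation retraction.

For deletions we prove the following: \emph{if $S$ is a central set of elements of weight zero, then its link $L(G,S)$ in $K(G)$ is contractible.} Use induction on $|G\setminus S|$.

If $G\setminus S$ contains two distinct twins, merge them. As above, this does not change the homotopy type of the link.

Suppose that $G\setminus S$ contains an element $u$ of weight zero. If $S\cup\{u\}$ is not central, then $L(G,S)=L(G\setminus\{u\},S)$. Otherwise $L(G,S)$ is obtained from $L(G\setminus\{u\},S)$ by attaching a cone over $L(G,S\cup\{u\})$. Both of these are contractible by induction, hence so is $L(G,S)$.

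In the remaining case, each twin class contains at most one element of $G\setminus S$, and such elements have nonzero weight. Mark any set containing $S$ and merge each twin class to a point. This creates no new twins, and every resulting element is marked or has nonzero weight, so we have reached the reduced form. Since $S$ is central, it lies in a single twin class, which contains exactly one element $v\notin S$. The link is the point $v$.

Now let $G'=G\setminus\{u\}$ be a deletion. Either $K(G)=K(G')$, or $K(G)$ is $K(G')$ with a cone attached over the contractible complex $L(G,\{u\})$. Finally, in a reduced structure the central sets are exactly the singletons.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:diag}]
Make $G_y=f^{-1}(y)$ a structure: the weights are the local degrees, and the color of $(x_0,\dots,x_k)$ is its connected component in $M_k$.

Let $y'$ lie in the open star of the simplex carrying $y$. Define $\phi:G_{y'}\to G_y$ by sending $x'$ to the unique point over $y$ in the closed simplex carrying $x'$. Lifting the segment from $y'$ to $y$ shows that $\phi$ preserves colors. Additivity of the degree gives
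\begin{equation}
\label{eq:weights}
w(x)=\sum_{x':\,\phi(x')=x}w(x').
\end{equation}
Thus points with the same image under $\phi$ are twins, and points outside the image have weight zero. In other words, $\phi$ is a sequence of mergings followed by inverse deletions. It follows that centrality is locally constant on $M_k$, and that $\phi$ induces a homotopy equivalence $K(G_{y'})\to K(G_y)$.

The sum $d(x)$ is expressed through colors and weights, and a move does not change it for the surviving elements. So a nonempty fiber cannot be reduced to the empty set: its last element $x$ would have weight $d(x)\neq0$. By Lemma~\ref{lem:moves}, some point of $X$ is central. By local constancy, all tuples of $R_k$ are then central. Conversely, moves preserve the color of the marked tuple, so a central tuple has the color of a diagonal one and lies in $R_k$. Therefore $K(G_y)=K_y$.

The bijections $\pi_0(K_{y'})\to\pi_0(K_y)$ induced by the maps $\phi$ are compatible with composition. Hence the pairs consisting of $y$ and a component of $K_y$ form a covering space of $Y$. Assigning to $x$ its component in $K_{f(x)}$ gives a continuous surjective lift of $f$, so this covering is connected. As $f$ is onto on $\pi_1$, it has one sheet. By Lemma~\ref{lem:moves}, each $K_y$ is contractible and $G_y$ reduces to one element, whose weight is the total weight $m$. This proves (i).

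Mark $x$. The sum in (ii) is unchanged by moves. Since $x$ is central, the reduced form is a single marked element of weight $m$, and (ii) follows.

For (iii), use induction along a reduction of $G_y$; for one element there is nothing to prove. By (ii), the operator $Z$ multiplies the sum of coefficients by $m$, at every stage of the reduction. If $u$ is merged into $v$, then the projection of the free abelian groups commutes with the operators, and its kernel, spanned by $u-v$, is killed by $Z$. If $u$ is deleted, then $Z$ takes values in the combinations that do not involve $u$, and on these it agrees with the operator of the smaller structure. In both cases nilpotency passes from the smaller structure to the larger one.
\end{proof}

\section{Fillings and the proofs of Theorems~\ref{thm:main} and~\ref{thm:paths}}
\label{sec:fill}

Throughout this section $f$ and $s$ satisfy the hypothesis of Theorem~\ref{thm:paths}. Lift $f$ to a map $h:X\to Y'$, where $Y'\to Y$ is the covering corresponding to $f_*\pi_1(X)$. Then $h$ is onto on $\pi_1$ and glues no pair in the compact set $\partial\mathcal D(s)$. These properties survive small perturbations, and our assertions about $h$ depend only on its homotopy class. So we may assume that $h$ is tame, and we write $R_k$ and $K_y$ for the objects associated with $h$. Being connected, $R_1$ lies in $\mathcal D(s)$.

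The parity argument in the next lemma is the contraction to midpoints from~\cite{akv}; compare also~\cite{smv}.

\begin{lemma}
\label{lem:odd}
The map $h$ can be oriented and satisfies the hypotheses of Theorem~\ref{thm:diag}. Its degree $m$ is odd, and the covering $Y'\to Y$ is finite.
\end{lemma}

\begin{proof}
The sum of the $n$-simplices of $R_1$ is a cycle mod $2$, by \eqref{eq:weights} taken mod $2$, which needs no orientation. The first projection $R_1\to X$ is homotopic to the map $(x,x')\mapsto s(x,x')(1/2)$. Under the latter map the simplices $(\sigma,\sigma')$ and $(\sigma',\sigma)$ with $\sigma\ne\sigma'$ cancel, and the diagonal gives $[X]$. So for generic $x$ the number of points $x'$ with $(x,x')\in R_1$ is odd.

Given orientations at $x$ and at $h(x)$, transport the first one along $s(x,x')$ to each such $x'$, and add up the resulting local degrees. By \eqref{eq:weights}, this defines a locally constant section of the tensor product of the orientation system of $X$ with the pullback of that of $Y'$. The section is odd, hence nonzero, so the product system is trivial and $h$ can be oriented.

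Now $d(x)$ is constant by \eqref{eq:weights}, and it is odd. Theorem~\ref{thm:diag} gives $m=d(x)$ and shows that $h$ is onto. Thus $Y'$ is compact.
\end{proof}

\begin{definition}
A \emph{$k$-filling} is a sequence of maps $s_j:R_j\times\Delta^j\to X$, $0\le j\le k$, with two properties. First, $s_j((x,\dots,x),\cdot)$ is the constant map to $x$. Second, the $i$th face of the simplex assigned to a tuple is the simplex assigned to that tuple with its $i$th entry deleted.
\end{definition}

\begin{lemma}
\label{lem:fill}
If there is a $k$-filling with $k\ge1$, then $h$ is an isomorphism on $\pi_1$. If there is an $n$-filling, then $m=\pm1$.
\end{lemma}

\begin{proof}
Glue the spaces $R_j\times\Delta^j$, $0\le j\le k+1$, along the face maps. We obtain a finite cell complex $E\supset R_0=X$ with a projection $q:E\to Y'$ that extends $h$. (With $M_j$ in place of $R_j$ this is the usual resolution of a map by its multiple point spaces; compare~\cite{cmm}.)

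The fiber $q^{-1}(y)$ is the $(k+1)$-skeleton of the complex of ordered tuples, repetitions allowed, that span simplices of $K_y$. That complex is homotopy equivalent to $K_y$, so $q^{-1}(y)$ is $k$-connected by Theorem~\ref{thm:diag}. By Smale's theorem~\cite{smale}, a map between finite complexes whose fibers are locally contractible and $k$-connected is $(k+1)$-connected, that is, bijective on $\pi_j$ for $j\le k$ and onto on $\pi_{k+1}$. This applies to $q$.

Let $E'\subset E$ consist of the pieces with $j\le k$ and of the cells $\{v\}\times\Delta^{k+1}$, where $v$ runs over the vertices of $R_{k+1}$. It contains the $(k+1)$-skeleton of $E$, so $E'\to Y'$ is also $(k+1)$-connected.

The filling retracts the pieces with $j\le k$ onto $X$. In particular, it assigns to every point of $R_{k+1}$ a map $\partial\Delta^{k+1}\to X$. This map depends continuously on the point and is constant for diagonal tuples. Since $R_{k+1}$ is path-connected, it is always null-homotopic. Hence the retraction extends to $E'\to X$.

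It follows that $\pi_1(X)\to\pi_1(E')=\pi_1(Y')$ is injective, and therefore bijective. So the retraction respects local systems pulled back from $Y'$. If $k=n$, then $H_n(X)\to H_n(E')=H_n(Y')$, with coefficients in the orientation system, is split injective. This homomorphism is multiplication by $m$ on $\mathbb Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:paths}]
Lemma~\ref{lem:odd} gives (i) and the finiteness of the covering. The short path map is a $1$-filling, so $h$ is an isomorphism on $\pi_1$.

Consequently, the map $\hat h:\hat X\to\hat Y$ of universal coverings is the pullback of $h$ to $\hat Y$ and has the same fibers. Let $\hat R\subset\hat X\times\hat X$ be the pullback of $R_1$. The loops $h\circ s(x,x')$, $(x,x')\in R_1$, are null-homotopic because $R_1$ is connected. So the lifted short paths form a homotopy between the two projections $\hat R\to\hat X$.

Orient all simplices by means of their images in $\hat Y$. By \eqref{eq:weights},
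\[
\sigma\mapsto\sum_{\sigma':\,(\sigma,\sigma')\subset\hat R}w(\sigma')\,(\sigma,\sigma')
\]
is a chain map $C_*(\hat X)\to C_*(\hat R)$. Its composition with the first projection is multiplication by $m$. Its composition with the second projection acts over each simplex of $\hat Y$ as the operator $Z$ of Theorem~\ref{thm:diag}. Hence $Z$ is a chain map that induces multiplication by $m$ on $H_*(\hat X)$.

The chain map $\hat h:C_*(\hat X)\to C_*(\hat Y)$ is onto. By Theorem~\ref{thm:diag}(iii), a power $Z^N$ annihilates its kernel; one exponent suffices because $Y'$ has finitely many simplices. By the exact homology sequence, $m^N$ annihilates the kernel of $\hat h_*:H_*(\hat X)\to H_*(\hat Y)$. The cokernel is annihilated by $m$, as the transfer $\tau\mapsto\sum_{\hat h(\sigma)=\tau}w(\sigma)\sigma$ shows. Thus $\hat h$ is an isomorphism on homology with coefficients in $\mathbb Z[1/m]$. Both spaces are simply connected, so the Whitehead--Serre theorem gives (ii). For $m=\pm1$, Whitehead's theorem makes $h$ a homotopy equivalence.
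\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $\delta\le\rho(X)$, shortest paths form a short path map on $\{\dist<\delta\}$, and Theorem~\ref{thm:paths} applies. By Lemma~\ref{lem:fill} it remains to find an $n$-filling. The points of any tuple in $R_j$ are at pairwise distances less than $\delta$. Define the simplex of $(x_0,\dots,x_j)$ inductively as the cone of shortest paths from $x_0$ over the simplex of $(x_1,\dots,x_j)$. This is compatible with faces. It is well defined and continuous provided that the base lies at distance less than $\rho(X)$ from $x_0$.

If $\delta\le\kappa(X)$, then $x_1,\dots,x_j$ lie in a convex ball of radius less than $\delta$ about $x_0$, and so does their simplex.

Let $\delta\le2\rho(X)/(n+1)$. We claim that if $\dist(z,x_i)<\delta$ for all $i$, then all points of the simplex of $(x_0,\dots,x_j)$ are at distance less than $(j+2)\delta/2$ from $z$. This is clear for $j=0$. By induction, a point $b$ of the base is at distance less than $(j+1)\delta/2$ from both $x_0$ and $z$. So the cone is defined for $j\le n$, and a point $c$ of the segment from $x_0$ to $b$ satisfies
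\[
2\dist(z,c)\le\dist(z,x_0)+\dist(x_0,b)+\dist(b,z)<(j+2)\delta.\qedhere
\]
\end{proof}

\section{Hopf type results for round spheres}

Put $\theta_k=\arccos(-1/k)$, the angular edge length of a regular $k$-simplex centered at the origin. Thus $\theta_1=\pi$, $\theta_2=2\pi/3$, and $\theta_k$ decreases to $\pi/2$. Edge lengths of regular simplices also occur in the bounds of Montejano and Shchepin~\cite{msh} for orbits of periodic homeomorphisms.

\begin{theorem}
\label{thm:spheres}
Let $m\neq\pm1$ be an integer and $p$ the least prime dividing it.

(a) For $n\ge2$, a self-map of the unit sphere $S^n$ of degree $m$ glues two points at distance $\delta$ for every $0<\delta\le\theta_{\min\{n,p-1\}}$.

(b) For every $\epsilon>0$ and all sufficiently large $n$, there is a self-map of $S^n$ of degree $m$ whose fibers have diameter less than $\theta_{p-1}+\epsilon$.
\end{theorem}

\begin{proof}[Proof of part (a)]
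Suppose that the map omits $\delta$. We are then in the setting of Section~\ref{sec:fill}, with $Y'=S^n$. If $k+1$ unit vectors are at pairwise distances less than $\theta_k$, then their convex hull misses the origin. Indeed, for a convex combination with at least two nonzero coefficients,
\[
\Bigl|\sum\lambda_ix_i\Bigr|^2>\Bigl(1+\frac1k\Bigr)\sum\lambda_i^2-\frac1k\ge0.
\]
So if $\delta\le\theta_n$, the radial projections of linear simplices form an $n$-filling, and $m=\pm1$ by Lemma~\ref{lem:fill}, a contradiction.

Let $\delta\le\theta_{p-1}$. Consider the sum
\[
\sum w(\sigma_1)\cdots w(\sigma_p)\,(\sigma_1,\dots,\sigma_p)
\]
over the $n$-simplices of $R_{p-1}$, oriented by means of the target. It is a cycle by \eqref{eq:weights}. By Theorem~\ref{thm:diag}(ii), the first projection takes it to $m^{p-1}[S^n]$. This projection is homotopic, through normalized convex combinations, to the map that sends a tuple to the direction of $x_1+\dots+x_p$. The latter map is invariant under cyclic shifts. So modulo $p$ only the diagonal simplices contribute, and they give $[S^n]$. Hence $m^{p-1}\equiv1\pmod p$, again a contradiction.
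\end{proof}

Part (b) is proved in the next section. Taking for $m$ a large prime, we obtain Theorem~\ref{thm:sharp}(a) from it.

\section{Maps with small fibers and the proof of Theorem~\ref{thm:sharp}}

Write $[v]=v/|v|$. For a Euclidean space $T$ with unit sphere $S(T)$, we view a join $A*S(T)$ as $A\times T$ compactified by the sphere at infinity. The map $F*\id$ then sends $(x,t)$ to $(F(x),t)$.

The first lemma says that a homotopy which makes fibers small can be traded for a homeomorphism, at the cost of raising the dimension. The idea is to replace the path space of the orthogonal group by a finite-dimensional model.

\begin{lemma}
\label{lem:unfold}
Let $S\subset\mathbb R^d$ be the unit sphere and $F,u:S\to S$ two maps, with $u$ homotopic to the identity. Suppose that all sets $u(F^{-1}(y))$ have diameter at most $\theta$. Then for every $\epsilon>0$ some unit sphere has a self-map of degree $\deg F$ whose fibers have diameter less than $\theta+\epsilon$.
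\end{lemma}

\begin{proof}
At an arbitrarily small cost in $\theta$, assume that $u$ is smooth. Choose a smooth homotopy $z_\lambda(x)$ with $z_0(x)=u(x)$ and $z_1(x)=x$, and let $C_0$ bound its speed in $\lambda$. By compactness there are $r,C_1>0$ such that, for $z\in S$ and $A\in\mathfrak{so}(d)$ with $|A|\le r$, the differential of $A\mapsto e^Az\in S$ has a right inverse of norm at most $C_1$.

For a large integer $\ell$ put
\[
T=\mathfrak{so}(d)^\ell,\qquad |t|^2=\sum|t_i|^2,\qquad g(t)=e^{t_1}\cdots e^{t_\ell},\qquad b=r\sqrt\ell.
\]
If $|t|\le b$, then $|t_i|\le r$ for some $i$. The other factors of $g(t)$ are isometries. So for every $z\in S$ the differential of $t\mapsto g(t)z$ is onto, and its least-norm right inverse $J_{z,t}$ has norm at most $C_1$. The point is that this bound does not depend on $\ell$.

Let $\beta:T\to[0,1]$ be a smooth radial function that equals $1$ for $|t|\le b/2$ and has support in $\{|t|<b\}$. Let $\psi_x$ be the time-one map of the equation
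\[
\frac{dt}{d\lambda}=-\beta(t)\,J_{z_\lambda(x),t}\Bigl(g(t)\frac{\partial z_\lambda(x)}{\partial\lambda}\Bigr).
\]
It is a diffeomorphism of $T$ that depends smoothly on $x$, moves points by at most $C=C_0C_1$, and is the identity for $|t|\ge b$. As long as $\beta=1$, the point $g(t)z_\lambda(x)$ is constant along a solution. Hence
\begin{equation}
\label{eq:lift}
g(\psi_xt)\,x=g(t)\,u(x)\qquad\text{for }|t|\le b/2-C.
\end{equation}

The map $U(x,t)=(g(\psi_xt)x,\psi_xt)$ is a diffeomorphism of $S\times T$, being the composition of $(x,t)\mapsto(x,\psi_xt)$ and $(x,t)\mapsto(g(t)x,t)$. It extends by the identity of $S(T)$ to a homeomorphism of $S*S(T)$. Identify this join with the unit sphere of $\mathbb R^d\oplus T$ by $(x,t)\mapsto[(x,\eta t)]$, where $\eta=b^{-1/2}$, and put
\[
f=(F*\id)\circ U^{-1}.
\]
After composing with a reflection if necessary, $f$ has degree $\deg F$.

The fibers over $S(T)$ are points. The fiber over $(y,t)$ consists of the points $U(x,t)$ with $F(x)=y$. Each of them is within $O(C\eta)$ of $[(g(\psi_xt)x,\eta t)]$. If $|t|\le b/2-C$, then by \eqref{eq:lift} the latter points are $[(g(t)u(x),\eta t)]$. Their pairwise distances are at most $\theta$, since adding a common orthogonal component to two unit vectors does not increase the angle. If $|t|>b/2-C$, then $\eta|t|\ge\sqrt b/2-C\eta$ is large, and all the points are close to $[(0,t)]$. It remains to let $\ell\to\infty$.
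\end{proof}

We shall apply the lemma to a suspension of the map that forgets a marked root of a polynomial. Let $p$ be an odd prime, $n=2p-3$, and
\[
\Sigma=\Bigl\{(r_1,\dots,r_p)\in\mathbb C^p:\ \sum r_j=0,\ \sum|r_j|^2=1\Bigr\}.
\]
Put $X_0=\Sigma/\mathfrak S_{p-1}$ and $Y_0=\Sigma/\mathfrak S_p$, where $\mathfrak S_{p-1}$ permutes $r_2,\dots,r_p$. Elementary symmetric functions identify each of these spaces with the quotient of $\mathbb C^{p-1}\setminus\{0\}$ by a weighted dilation, so both are $n$-spheres. The projection $F:X_0\to Y_0$ has degree $p$. A point $y\in Y_0$ is a monic polynomial, and $F^{-1}(y)$ is the set of its roots.

Let $P(y)$ be the simplex of probability measures on the roots of $y$. Let $P$ be the space of pairs $(y,\lambda)$ with $\lambda\in P(y)$, and $P_j$ the subspace where $\lambda$ has at most $j$ atoms. Thus $P_1=X_0$ and $P_p=P$. The moments $\int z^k\,d\lambda$, $1\le k\le p-1$, embed $P$ in $Y_0\times\mathbb C^{p-1}$, affinely on each $P(y)$. The $P_j$ are compact semialgebraic sets, so they can be triangulated compatibly.

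The next proof combines two coprime degrees, in the spirit of \"Ozaydin~\cite{oz}.

\begin{lemma}
\label{lem:retract}
The sphere $X_0$ is a retract of $P_{p-1}$.
\end{lemma}

\begin{proof}
Let $2\le j\le p-1$, and let $D_j\subset\Sigma$ be the set where $r_1,\dots,r_j$ are distinct. Then
\[
P_j\setminus P_{j-1}=(D_j\times\operatorname{int}\Delta^{j-1})/(\mathfrak S_j\times\mathfrak S_{p-j}).
\]
The order of this group is prime to $p$. So, up to a shift of degree, $H^*_c(P_j\setminus P_{j-1};\mathbb F_p)$ is contained in the summand of $H^*_c(D_j;\mathbb F_p)$ on which $\mathfrak S_j$ acts by the sign. The sign summand of $H^*(\Sigma;\mathbb F_p)$ is zero, since permutations act by unitary maps. The sign summand of $H^*(\Sigma\setminus D_j;\mathbb F_p)$ is zero already for cochains, since in a suitable invariant triangulation every simplex is fixed pointwise by a transposition. By the exact sequence of the pair, the sign summand of $H^*_c(D_j;\mathbb F_p)$ vanishes too.

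Hence $H^*(P_{p-1},X_0;\mathbb F_p)=0$. The integral cohomology groups of this pair are then finite of order prime to $p$, and so are its stable cohomotopy groups. Therefore a map $X_0\to S^n$ of some degree prime to $p$ extends stably to $P_{p-1}$. A map of degree $p$ extends as well, by the projection to $Y_0$. The stably extendable degrees form a subgroup of $\mathbb Z$, so they include $1$.

Since $\dim P_{p-1}\le n+p-2\le2n-2$, the Freudenthal theorem gives an actual map $P_{p-1}\to X_0$ of degree $1$ on $X_0$. By homotopy extension it can be made a retraction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:spheres}(b)]
For $p=2$ there is nothing to prove. If two self-maps of unit spheres have fibers of diameter at most $\theta$, then so does their join, and the degrees multiply. Joining with an identity raises the dimension, and a reflection changes the sign of the degree. So it suffices to treat $m=p$, an odd prime, in a single dimension. Identify $X_0$ with the unit sphere of $\mathbb R^{2p-2}$, and assume that $\theta_{p-1}+\epsilon<\pi$.

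Extend the retraction of Lemma~\ref{lem:retract} to a map $\tilde a:P\to\mathbb R^{2p-2}$. Its zeros lie over a compact subset of the open set $Y^\circ\subset Y_0$ of polynomials with distinct roots. Choose $\chi:Y_0\to[0,1]$ with support in $Y^\circ$ and equal to $1$ on that subset. For $y\in Y^\circ$, let $c_y$ be the barycenter of $P(y)$ and $\lambda_1,\dots,\lambda_p$ the masses of $\lambda$. Put
\[
\mu=\max\{1-p\min_j\lambda_j,\ 1-\chi(y)\},\qquad a(y,\lambda)=\mu\,\tilde a\Bigl(y,\ c_y+\frac{\lambda-c_y}{\mu}\Bigr),
\]
with $a=0$ when $\mu=0$, and $a=\tilde a$ outside the support of $\chi$. The map $a:P\to\mathbb R^{2p-2}$ is continuous and is the identity on $X_0$. If $\mu>0$, then either $\chi(y)<1$ or the argument of $\tilde a$ lies in $P_{p-1}$. So $a$ vanishes only at points $(y,c_y)$ with $\chi(y)=1$.

Let $T=\mathbb C^{p-1}$ be the space of moments, regarded as a real Euclidean space. Over $\{\chi=1\}$ the directions of the simplices $P(y)$ form a subbundle of the trivial bundle with fiber $T$. Give it the inner product in which all edges have length $1$, and extend this to an inner product on the whole bundle $Y_0\times T$. After a fiberwise linear change of coordinates we obtain a map $V:P\to T$ that is affine and injective on each $P(y)$, with $V(P(y))$ a regular simplex whenever $\chi(y)=1$.

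For $t\in T$, let $\lambda(y,t)$ be the point of $P(y)$ whose image under $V$ is nearest to $t$. It is continuous in $(y,t)$, because the roots depend continuously on the polynomial. Write $A(y,t)=a(y,\lambda(y,t))$, and for $B>0$ define
\[
u(x,t)=\bigl[\bigl(B\cdot A(F(x),t),\ t-V(x)\bigr)\bigr],\qquad (x,t)\in X_0\times T.
\]
When the second component vanishes, the first one is $Bx$. So $u$ is well defined, and it extends by the identity of $S(T)$ to the join $X_0*S(T)$, which we identify with a unit sphere by $(x,t)\mapsto[(x,t)]$. Deforming the first component linearly to $x$, and then $V(x)$ to $0$, shows that $u$ is homotopic to the identity.

We claim that for large $B$ the map $u$ takes every fiber of $F*\id$ to a set of diameter at most $\theta=\theta_{p-1}+\epsilon/2$. Note that $\theta_{p-1}>\pi/2$, and that adding a common orthogonal component to two vectors cannot increase an obtuse angle or create one. Consider the set $N$ of triples $(x,x',t)$ with $F(x)=F(x')$ and
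\[
\langle t-V(x),\,t-V(x')\rangle\le\cos\theta\cdot|t-V(x)|\,|t-V(x')|.
\]
Outside $N$ we have $\dist(u(x,t),u(x',t))\le\theta$ for every $B$. The set $N$ is compact, since $t$ lies in the ball with diameter $[V(x),V(x')]$.

Suppose that $A(F(x),t)=0$. Then $t$ projects orthogonally to the center of a regular simplex with $p$ vertices, among them $V(x)$ and $V(x')$. The vectors $t-V(x)$ and $t-V(x')$ are then nonzero and make an angle of at most $\theta_{p-1}$, so the triple is not in $N$. Thus $|A|$ is bounded away from zero on $N$, and for large $B$ the inner product of $u(x,t)$ and $u(x',t)$ is positive there. This proves the claim. Lemma~\ref{lem:unfold}, applied to $F*\id$ and $u$, completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}(b)]
We carry out the proof of Lemma~\ref{lem:unfold} equivariantly. Let the group $\Gamma$ of seventh roots of unity act on $S=S^3\subset\mathbb C^2$ by scalars, and on $S'=S^3$ with weights $(2,4)$. The equivariant map $(z_1,z_2)\mapsto[(z_1^2,z_2^4)]$ has degree $8$. Changing it on the orbit of a small ball gives a smooth equivariant map $F:S\to S'$ of degree $1$, which induces a homotopy equivalence of the quotients. Lifting a smooth homotopy inverse and a homotopy, we obtain a map $u:S\to S$ that is constant on the fibers of $F$, together with a smooth equivariant homotopy $z_\lambda$ from $u$ to the identity.

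Let $\mathfrak m\subset\mathfrak{so}(4)$ be the plane of operators $(z_1,z_2)\mapsto c(\bar z_2,-\bar z_1)$, $c\in\mathbb C$. The group $\Gamma$ acts on it by conjugation, with weight $2$. Replace the parameter space $T$ by $\mathfrak m^\ell\times\Theta$, where $\Theta=(\mathbb R/2\pi Q\mathbb Z)^\ell$ for a positive integer $Q$ and $\Gamma$ acts trivially on $\Theta$. Put
\[
g(t,\alpha)=e^{t_1}e^{i\alpha_1}\cdots e^{t_\ell}e^{i\alpha_\ell}.
\]
For every $z\in S$, the plane $\mathfrak mz$ and the vector $iz$ span $T_zS$. So the differential of $(t_j,\alpha_j)\mapsto e^{t_j}e^{i\alpha_j}z$ has a uniformly bounded inverse for $|t_j|\le r$ and all $\alpha_j$, for some $r>0$.

With the cutoff $\beta$ depending only on $|t|$, the construction of $\psi_x$ and $U$ goes through unchanged, with a constant $C$ independent of $\ell$ and $Q$. It is equivariant, because $g(\gamma t,\alpha)=\gamma g(t,\alpha)\gamma^{-1}$ and least-norm inverses commute with isometries. Scale the metric of $\Theta$ by $\eta$, and take $Q\ge1/\eta$. Then $U$ extends to an equivariant homeomorphism of $S^{2\ell+3}\times\Theta$, and we consider the equivariant homotopy equivalence
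\[
((F*\id)\times\id_\Theta)\circ U^{-1}.
\]
Its fibers have diameter at most $2C\eta$ in the direction of $\Theta$. In the direction of the sphere, the estimate of Lemma~\ref{lem:unfold} applies with $\theta=0$. So the diameters of the fibers tend to zero uniformly as $\ell\to\infty$.

The actions are free. Passing to quotients, we get homotopy equivalences
\[
X=L(7;1,1,2,\dots,2)\times\Theta\longrightarrow Y=L(7;2,4,2,\dots,2)\times\Theta
\]
with arbitrarily small fibers. The manifold $X$ has sectional curvature at most $1$ and injectivity radius $\pi/7$, so $\kappa(X)\ge\pi/14$ for all $\ell$.

For $\ell\ge2$ the two lens spaces are not isometric, since their weights, taken up to sign, have multiplicities $(2,\ell)$ and $(1,\ell+1)$. Products of non-isometric spherical space forms with a torus of any dimension are not homeomorphic; this is a consequence of the Atiyah--Singer signature formula, see~\cite{ks}. Hence $X$ and $Y$ are not homeomorphic.
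\end{proof}

\begin{remark}
The dimension of our examples grows as $\epsilon\to0$, and two questions remain open. First, we do not know the exact threshold for round spheres of a fixed dimension $n\ge3$. The largest $\delta$ up to which every self-map of degree other than $\pm1$ realizes all distances lies between $\theta_n$ and $2\pi/3$. Second, we do not know whether every closed Riemannian manifold $X$ has its own $\delta_0>0$ such that a map to a manifold of the same dimension that omits some $\delta<\delta_0$ is homotopic to a covering. By Theorem~\ref{thm:main} this is true whenever all homotopy equivalences from $X$ to closed manifolds are homotopic to homeomorphisms, for example for surfaces and spheres.
\end{remark}

\end{document}
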